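\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[T1]{fontenc}\usepackage{lmodern,microtype,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\epsilon}
\newcommand{\ran}{\operatorname{ran}}

\title{Commuting squares on caterpillars and density of their indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Jones indices of irreducible subfactors arising from finite-dimensional commuting squares are dense in the half-line $[595,\infty)$. Above this value they therefore have the same closure as the squared norms of all finite graphs. The main step is an exact, mirror-symmetric biunitary connection on every caterpillar whose leaves hang from alternate spine vertices and whose first vertex has sufficiently many of them. The number needed does not depend on the length of the spine. The connection is built recursively from Naimark complements, with the Perron eigenvalue equation as the consistency condition at each step. The resulting indices have uncountably many limit points between $64/7$ and $55/6$. We then show that such indices can be added, and that sums of $65$ of them are dense in an interval of length greater than one.
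\end{abstract}
\maketitle

\section{Introduction}

A commuting square is a square of inclusions of finite-dimensional $C^*$-algebras in which the two intermediate algebras are orthogonal over the smallest one. When it is nondegenerate and connected, iterating the basic construction \cite{Jon} turns it into a subfactor of the hyperfinite $\mathrm{II}_1$ factor $R$, with index the squared norm of a finite bipartite graph \cite{GHJ,Wen}. Such squares, called \emph{Markov cells} in \cite{Pop,NicPop}, have long been the main source of irreducible subfactors of $R$. We write $\E$ for the set of indices of the irreducible subfactors obtained in this way.

Constructing a cell on a given graph means finding a biunitary connection \cite{Ocn}, which is an array that must be unitary in two different arrangements. The \emph{commuting square problem} \cite[Section 6.2]{Pop} asks for which graphs, and hence at which indices, this can be done. Above index $4$, solutions include the families of $3$-stars and $4$-stars of Haagerup and Schou, Ocneanu's connection on $E_{10}$ (see \cite{Sch} for both) and the recent squares of Bisch and C\'aceres \cite{BisCac}. Subfactors coming from cells also obey arithmetic constraints that general hyperfinite subfactors need not obey \cite{BisNic,NicPop}.

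By a theorem of Shearer \cite{She}, squared norms of finite graphs are dense in $[2+\sqrt5,\infty)$. A basic test of the problem is therefore whether $\E$ is dense in any interval at all. Jones, Morrison and Snyder \cite[Question 4.2]{JMS} asked this for the larger set of all indices of irreducible subfactors of $R$. Wan and Wu \cite{WanWu} have recently shown that the larger set contains $[16,\infty)$. They do so by allowing summable errors in the commuting square condition, so their subfactors are not presented by cells. To our knowledge, the density question for $\E$ itself has remained open.

We answer it in Theorem~\ref{thm:dense}: $\E$ is dense in $[595,\infty)$. As $\E$ consists of algebraic integers, density cannot be improved to containment of an interval. The result rests on Theorem~\ref{thm:cat}, which solves the commuting square problem for caterpillars of any length with at most $k$ leaves at every second spine vertex and at least $6k+2$ leaves at the first. Already for $k=1$, these give a subset of $\E\cap(9,10)$ with uncountable closure (Corollary~\ref{cor:small}). We do not decide the commuting square problem for all graphs, and we do not expect the constant $595$ to be optimal.

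The construction has three ingredients. First, a mirror symmetry reduces the two unitarity conditions to one, as for the self-dual quantum gates in \cite{RAL}. Next, we solve the remaining equations recursively from the far end of the spine. For scalar entries, propagation of local equations along the arms of a tree is used in \cite{Sch} and, for a different notion of connection, in \cite{Maj}. Here the entries are operators and the recursion runs over pairs of vertices. It alternates orthogonal complements with Naimark complements, two operations familiar from \cite{KRS,CFMWZ}. Finally, Lemma~\ref{lem:three} lets us reuse three leaves at the first vertex indefinitely, which keeps the index bounded as the spine grows. Varying the leaves along a path goes back to \cite{She}. We follow \cite{WanWu} in reading the equations at leaves as orthogonal decompositions and in taking horizontal multiplicities from a high power of the graph.

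Section~\ref{sec:pre} recalls connections and fixes notation. Section~\ref{sec:cat} constructs the connections on caterpillars. Section~\ref{sec:dense} shows that the indices can be added and deduces density, using an argument for sums of Cantor sets as in \cite{CHM}.

\medskip
\noindent{\bf Data declaration:} The proofs use no data and no computer calculations.

\section{Preliminaries and notation}\label{sec:pre}

Our graphs are finite, simple, connected and bipartite, with at least one edge. We call the two classes of vertices \emph{even}, denoted $a,b$, and \emph{odd}, denoted $i,j$. We also write $G$ for the incidence matrix of a graph $G$, with rows indexed by even vertices. Put $T=GG^*$ and $\lambda=\lambda(G)=\|G\|^2$, and let $h$ be a positive eigenvector of $T$. With $w_i=\sum_{a\sim i}h_a$, the eigenvalue equation reads
\begin{equation}\label{eq:perron}
 \sum_{i\sim a}\frac{w_i}{h_a}=\lambda\qquad\text{for every even }a.
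\end{equation}
Hilbert spaces are finite-dimensional, except in Section~\ref{sec:lim}, and may be zero.

A \emph{connection} on $G$ consists of Hilbert spaces $H_{ab}$ and $K_{ij}$, for all pairs of even and of odd vertices, and linear maps $x_{ab}^{ij}:K_{ij}\to H_{ab}$ for $i\sim a$, $j\sim b$, such that all the block matrices
\begin{align}
 U_{aj}&=\Bigl(\sqrt{h_b/w_j}\;x_{ab}^{ij}\Bigr)_{b\sim j,\,i\sim a}:
 \bigoplus_{i\sim a}K_{ij}\to\bigoplus_{b\sim j}H_{ab},\label{eq:U}\\
 V_{ib}&=\Bigl(\sqrt{h_a/w_i}\;x_{ab}^{ij}\Bigr)_{a\sim i,\,j\sim b}:
 \bigoplus_{j\sim b}K_{ij}\to\bigoplus_{a\sim i}H_{ab}\label{eq:V}
\end{align}
are unitary. It is \emph{connected} if the relations $H_{ab}\ne0$ and $K_{ij}\ne0$ generate the full equivalence relations on the even and the odd vertices, respectively. Direct sums of connections are connections. Let $\sigma$ be a permutation of the odd vertices such that $i$ and $\sigma i$ always have the same neighbours. Then
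\begin{equation}\label{eq:perm}
 H_{aa}=K_{i,\sigma i}=\C,\qquad x_{aa}^{i,\sigma i}=\sqrt{w_i/h_a},
\end{equation}
with all other spaces zero, is a connection. For $\sigma=\mathrm{id}$ we call it \emph{trivial}.

A \emph{Markov cell} is a square of unital inclusions of finite-dimensional $C^*$-algebras
\[
 \begin{matrix}A_{10}&\subset&A_{11}\\ \cup&&\cup\\ A_{00}&\subset&A_{01}\end{matrix}
\]
with a faithful tracial state $\tau$, such that $E_{A_{10}}E_{A_{01}}=E_{A_{00}}$ and $A_{10}A_{01}$ spans $A_{11}$. The four inclusions are required to be connected and Markov for $\tau$, with horizontal index greater than one. Iterating the basic construction along the rows gives an inclusion $N\subset M$ of hyperfinite $\mathrm{II}_1$ factors. Its index is the squared norm of the inclusion graph of $A_{00}\subset A_{10}$, and Ocneanu compactness gives
\begin{equation}\label{eq:compact}
 N'\cap M=A_{01}'\cap A_{10};
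\end{equation}
see \cite[Chapter 5]{JonSun} or \cite[Sections 1--2]{NicPop}. We call the cell \emph{irreducible} if $N'\cap M=\C$. The following is the standard passage from connections to cells, together with a case of Wenzl's irreducibility criterion \cite{Wen}.

\begin{proposition}[Cells from connections]\label{prop:cell}
If $G$ has an odd leaf and a connected connection, then it is the vertical inclusion graph of an irreducible Markov cell. In particular, $\lambda(G)\in\E$.
\end{proposition}
\begin{proof}
Add two copies of the trivial connection. The matrices $(\dim H_{ab})$ and $(\dim K_{ij})$ then have connected bipartite graphs and norm at least $2$. In terms of $u_{ab}^{ij}=\sqrt{h_ah_b}\,x_{ab}^{ij}$, our conditions say that the two arrays of $u$'s are unitaries multiplied by $\sqrt{h_aw_j}$ and $\sqrt{w_ih_b}$. This is the biunitarity condition for the Perron weights. On taking adjoints, it is symmetric between even and odd vertices.

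Biunitarity is equivalent to the associated square of path algebras being a nondegenerate commuting square for the Markov trace \cite[Theorem 1.10]{Sch}, \cite[Chapter 5]{JonSun}. We thus have a Markov cell with vertical graphs $G$, and we may take the summands of $A_{00}$ to be labelled by the odd vertices.

Let $z$ be the minimal central projection of $A_{00}$ at a leaf. Since this vertex meets only one edge, $z(A_{00}'\cap A_{10})=\C z$. By \eqref{eq:compact}, a projection $p\in N'\cap M$ therefore has $pz\in\{0,z\}$. Also $\tau(pz)=\tau(p)\tau(z)$, because $N$ is a factor containing $z$. Hence $p\in\{0,1\}$.
\end{proof}

The \emph{Gram matrix} of a row $X=(x_1,\ldots,x_r)$ of operators with common target is $X^*X=(x_i^*x_j)$. We use three elementary facts.
\begin{enumerate}
\item[(G1)] A positive semidefinite block matrix on a space of dimension at most $\dim H$ is the Gram matrix of a row with target $H$.
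\item[(G2)] Two rows with the same Gram matrix, and with targets of equal dimension, differ by a unitary between the targets.
\item[(G3)] A self-adjoint block matrix $(g_{ij})$ is positive semidefinite if $g_{ii}\ge\sum_{j\ne i}\|g_{ij}\|$ for every $i$.
\end{enumerate}
The last follows from $2|\langle g_{ij}\xi_j,\xi_i\rangle|\le\|g_{ij}\|(\|\xi_i\|^2+\|\xi_j\|^2)$. We also need Naimark complements, in the following normalisation.

\begin{lemma}[Complements]\label{lem:comp}
Let $\beta>0$ and let $X:D\to H$ satisfy $XX^*=1+\beta^{-1}$. If $\dim H'=\dim D-\dim H$, there is $X':D\to H'$ such that
\[
 \frac1{\sqrt{1+\beta}}\begin{pmatrix}\sqrt\beta\,X\\X'\end{pmatrix}:D\to H\oplus H'
\]
is unitary. Every such $X'$ satisfies
\begin{equation}\label{eq:comp}
 X'X'^*=1+\beta,\qquad X'^*X'-1=-\beta\,(X^*X-1).
\end{equation}
\end{lemma}
\begin{proof}
The first block row is a coisometry, so it extends to a unitary $U$. Equations \eqref{eq:comp} follow from $UU^*=1$ and $U^*U=1$.
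\end{proof}

We call $X'$ a \emph{$\beta$-complement} of $X$. It remains one after composition with any unitary of $H'$.

\section{Connections on caterpillars}\label{sec:cat}

This section contains the main construction. We first write out the local equations, then choose the dimensions of the spaces, and finally solve the equations recursively.

\subsection{Mirror symmetry and the local equations}

Let $n\ge1$ and let $\ell_0,\ldots,\ell_n$ be nonnegative integers. The \emph{caterpillar} $C(\ell_0,\ldots,\ell_n)$ has even vertices $0,\ldots,n$. Its odd vertices are $\hat1,\ldots,\hat n$, where $\hat a$ is adjacent to $a-1$ and $a$, together with a set $L_a$ of $\ell_a$ leaves attached to each $a$. See Figure~\ref{fig:cat}. Put
\[
 \beta_a=\frac{h_a}{h_{a-1}}\quad(1\le a\le n),\qquad
 \rho_a=1+\beta_{a+1}\quad(0\le a<n),\qquad\rho_n=0.
\]
Then \eqref{eq:perron} becomes
\begin{equation}\label{eq:cat-perron}
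 \lambda=\ell_0+\rho_0,\qquad \lambda=\ell_a+\rho_a+1+\beta_a^{-1}\quad(1\le a\le n).
\end{equation}

\begin{figure}[tbp]
\centering
\begin{tikzpicture}[line width=.5pt,
 ev/.style={circle,fill,inner sep=1.6pt},
 od/.style={circle,draw,fill=white,inner sep=1.4pt}]
\draw (0,0)--(6,0);
\foreach \p in {75,105,...,285}{\draw (0,0)--(\p:.9) node[od]{};}
\foreach \p in {2,6}{\draw (\p,0)--(\p,.9) node[od]{};}
\foreach \p in {1,2,3}{
 \node[od,label=below:{$\hat{\p}$}] at (2*\p-1,0){};
 \node[ev,label=below:{$\p$}] at (2*\p,0){};}
\node[ev] at (0,0){};\node at (.38,-.28){$0$};
\end{tikzpicture}
\caption{The caterpillar $C(8,1,0,1)$, with even vertices filled.}
\label{fig:cat}
\end{figure}

We look for \emph{mirror-symmetric} data, meaning
\[
 H_{ab}=H_{ba},\qquad K_{ij}=K_{ji},\qquad x_{ab}^{ij}=x_{ba}^{ji}.
\]
Write $P_{ab}=P_{ba}$ for $K_{\hat a\hat b}$. Its four maps will be denoted
\begin{gather*}
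 z_{ab}=z_{ba}:P_{ab}\to H_{ab},\qquad y_{ab}=y_{ba}:P_{ab}\to H_{a-1,b-1},\\
 s_{ab}:P_{ab}\to H_{a,b-1},\qquad s_{ba}:P_{ab}\to H_{a-1,b}.
\end{gather*}
For $c\in L_a$, write $Q_{cb}$ for $K_{c\hat b}$, with maps
\[
 v_{cb}:Q_{cb}\to H_{ab},\qquad v'_{cb}:Q_{cb}\to H_{a,b-1}.
\]
For $c\in L_a$ and $f\in L_b$, we take $K_{cf}=K_{fc}$ to be a subspace of $H_{ab}$, with the inclusion as its map. By convention, $P_{ab}=0$ unless $1\le a,b\le n$, and $Q_{cb}=0$ unless $1\le b\le n$. On
\[
 D_{ab}=P_{ab}\oplus P_{a+1,b}\oplus\bigoplus_{c\in L_a}Q_{cb}
\]
we then have two rows of operators,
\begin{equation}\label{eq:rows}
\begin{aligned}
 X_{ab}&=\bigl(z_{ab},\ s_{b,a+1},\ (v_{cb})_{c\in L_a}\bigr):D_{ab}\to H_{ab},\\
 X'_{ab}&=\bigl(s_{ab},\ y_{a+1,b},\ (v'_{cb})_{c\in L_a}\bigr):D_{ab}\to H_{a,b-1}.
\end{aligned}
\end{equation}

\begin{lemma}[Local equations]\label{lem:local}
Such data form a connection if the following hold.

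\textup{(i)} For $0\le a\le n$ and $1\le b\le n$, we have $X_{ab}X_{ab}^*=1+\beta_b^{-1}$, and $X'_{ab}$ is a $\beta_b$-complement of $X_{ab}$.

\textup{(ii)} For $0\le a,b\le n$ and $c\in L_a$, the maps $v_{cb}$ and $v'_{c,b+1}$ are isometries and there is an orthogonal decomposition
\begin{equation}\label{eq:leaf}
 H_{ab}=\ran v_{cb}\oplus\ran v'_{c,b+1}\oplus\bigoplus_{f\in L_b}K_{cf}.
\end{equation}
\end{lemma}
\begin{proof}
Since $w_{\hat b}=(1+\beta_b)h_{b-1}$, condition (i) says that $U_{a\hat b}$ is unitary. Since $w_c=h_a$ for $c\in L_a$, condition (ii) says that $U_{bc}$ is unitary. These are all the matrices \eqref{eq:U}. Mirror symmetry gives $V_{ib}=U_{bi}$.
\end{proof}

\subsection{Perron ratios and multiplicities}

For the rest of this section, assume that for some integer $k\ge1$,
\begin{equation}\label{eq:hyp}
 \ell_0\ge6k+2,\qquad \ell_a\le k\quad(1\le a\le n).
\end{equation}
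For an integer $r\ge1$, put $d_{ab}=(T^r)_{ab}$ and $e_{ab}=(T^{r+1})_{ab}$. Both are symmetric in $a,b$, and
\begin{equation}\label{eq:e}
 e_{ab}=\ell_bd_{ab}+(d_{a,b-1}+d_{ab})+(d_{ab}+d_{a,b+1}),
\end{equation}
where the first bracket is omitted if $b=0$ and the second if $b=n$. Define integers $p_{ab}=p_{ba}$ for $1\le a,b\le n$ by the downward recursion
\begin{equation}\label{eq:p}
 p_{ab}+p_{a+1,b}+p_{a,b+1}+p_{a+1,b+1}=e_{ab}-(\ell_a+\ell_b)d_{ab},
\end{equation}
where terms with an index $n+1$ are zero.

\begin{lemma}\label{lem:dim}
Put $m=\lambda-k-\frac{11}5$.

\textup{(i)} We have $m>5k+\frac45$ and $\beta_a\le1/m$ for all $a$.

\textup{(ii)} For sufficiently large $r$, all $d_{ab}$ are positive, $d_{ab}\le p_{ab}\le e_{ab}$ for $1\le a,b\le n$, and
\begin{equation}\label{eq:room}
 p_{a+1,1}+k\,d_{a1}+3k\,d_{a+1,0}\le d_{a0},\qquad
 d_{a1}+4d_{a+1,0}\le d_{a0}\qquad(1\le a<n).
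\end{equation}
\end{lemma}
\begin{proof}
(i) By \eqref{eq:cat-perron}, $\lambda>6k+3$, which gives the bound on $m$. Also $\beta_n^{-1}\ge\lambda-k-1\ge m$. If $\beta_{a+1}\le1/m\le1/5$, then $\beta_a^{-1}=\lambda-\ell_a-2-\beta_{a+1}\ge m$.

(ii) Normalise $\|h\|=1$. The matrix $T$ is positive semidefinite with simple top eigenvalue, so $\lambda^{-r}d_{ab}\to h_ah_b$ and $\lambda^{-r}e_{ab}\to\lambda h_ah_b$. Hence the ratio of
\[
 e_{ab}-2k\,d_{ab}-e_{a+1,b}-e_{a,b+1}-e_{a+1,b+1}
\]
to $d_{ab}$ has limit at least $\lambda(1-2/m-1/m^2)-2k\ge\frac35\lambda-2k>1$. Take $r$ so large that all these ratios exceed one. Downward induction in \eqref{eq:p} then gives $d_{ab}\le p_{ab}\le e_{ab}$.

For the first inequality in \eqref{eq:room}, replace $p_{a+1,1}$ by $e_{a+1,1}$ and divide by $d_{a0}$. The limit of the left side is at most
\[
 \frac\lambda{m^2}+\frac{4k}m=\frac{4k+1}m+\frac{k+11/5}{m^2}
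 \le\frac{25}{29}+\frac{80}{841}<1.
\]
For the second inequality, the corresponding limit is at most $5/m<1$.
\end{proof}

\subsection{A decomposition avoiding three subspaces}

Given two subspaces of $W$, a decomposition $W=W_1\oplus W_2$ with $W_i$ orthogonal to the $i$th subspace exists only if the subspaces are themselves orthogonal. With three subspaces, approximate orthogonality is enough.

\begin{lemma}[Three-part splitting]\label{lem:three}
Let $v_1,v_2,v_3$ be isometries into $W$ with domains of dimension at most $t$. Suppose that $\dim W\ge4t$ and $\|v_i^*v_j\|\le\frac12$ for $i\ne j$. Then there is an orthogonal decomposition $W=W_1\oplus W_2\oplus W_3$ with $W_i\perp\ran v_i$ for each $i$.
\end{lemma}
\begin{proof}
We build a model with the same Gram matrix. Let $W_1$ be a copy of the domain of $v_2$, and define maps into it by
\[
 \phi_1=0,\qquad \phi_2=\frac1{\sqrt2}\,\mathrm{id},\qquad \phi_3=\sqrt2\,v_2^*v_3.
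\]
Put $g_{ij}=v_i^*v_j-\phi_i^*\phi_j$. Then
\[
 g_{11}=1,\qquad g_{22},g_{33}\ge\tfrac12,\qquad
 \|g_{12}\|,\|g_{13}\|\le\tfrac12,\qquad g_{23}=0.
\]
By (G3) and (G1), $(g_{ij})$ is the Gram matrix of a row $(\psi_1,\psi_2,\psi_3)$ with target a space $W'$ of dimension $\dim W-\dim W_1\ge3t$. Let $W_3=\ran\psi_2$ and $W_2=W'\ominus W_3$. As $\psi_2^*\psi_3=0$, the range of $\xi\mapsto(\phi_i\xi,\psi_i\xi)$ in $W_1\oplus W'$ is orthogonal to $W_i$ for each $i$. These three maps have Gram matrix $(v_i^*v_j)$, so (G2) carries the decomposition to $W$.
\end{proof}

\subsection{Construction of the connection}

\begin{theorem}\label{thm:cat}
Every caterpillar $C(\ell_0,\ldots,\ell_n)$ satisfying \eqref{eq:hyp} has a connected mirror-symmetric connection. It is therefore the vertical inclusion graph of an irreducible Markov cell.
\end{theorem}
\begin{proof}
Fix $r$ as in Lemma~\ref{lem:dim}, and put $H_{ab}=\C^{d_{ab}}$ and $P_{ab}=\C^{p_{ab}}$. We visit the unordered pairs $\{a,b\}$, allowing $a=b$, in order of decreasing $a+b$. At $\{a,b\}$ we define every map with target $H_{ab}$. We also define $Q_{cb}$, $Q_{fa}$ and $K_{cf}$ for $c\in L_a$, $f\in L_b$. These will be subspaces of $H_{ab}$, with $v_{cb}$ and $v_{fa}$ the inclusions.

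We arrange that Lemma~\ref{lem:local}(ii) holds in $H_{ab}$, that $X'_{a,b+1}$ is a $\beta_{b+1}$-complement of $X_{a,b+1}$ if $b<n$, and that
\begin{equation}\label{eq:induct}
 X_{ab}X_{ab}^*=1+\beta_b^{-1},\qquad \dim D_{ab}=d_{a,b-1}+d_{ab}\qquad\text{if }b\ge1.
\end{equation}
We arrange the same with $a$ and $b$ interchanged. Once all pairs have been visited, Lemma~\ref{lem:local} gives a connection.

\smallskip
\emph{Step 1: the complements, at every pair.}
The row $X_{a,b+1}$, present if $b<n$, and the row $X_{b,a+1}$, present if $a<n$, are already known. By \eqref{eq:induct} for these rows and Lemma~\ref{lem:comp}, each has a complement with target $H_{ab}$. The entries $v'$ of the complements are isometries, by \eqref{eq:comp} and the same property of the entries $v$.

If $a=b$, or if $a$ or $b$ equals $n$, there is at most one row to treat. Otherwise $X'_{a,b+1}$ and $X'_{b,a+1}$ have exactly one entry in common, namely $y=y_{a+1,b+1}$, and we must make its two values agree. Put $z=z_{a+1,b+1}$ and $s=s_{b+1,a+1}$. Applying \eqref{eq:comp} to $X_{a,b+1}$ and then to $X_{b+1,a+1}$, the value taken from $X'_{a,b+1}$ satisfies
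\begin{equation}\label{eq:y}
 y^*y-1=-\beta_{b+1}(s^*s-1)=\beta_{a+1}\beta_{b+1}(z^*z-1).
\end{equation}
The right side is symmetric in $a,b$, so the other value has the same Gram matrix. By (G2), the two agree after composing one complement with a unitary of $H_{ab}$.

We now have the following operators on $H_{ab}$, understood to be zero when the map concerned has zero domain:
\begin{gather*}
 Y=yy^*,\qquad S=s_{a,b+1}s_{a,b+1}^*,\qquad S'=s_{b,a+1}s_{b,a+1}^*,\\
 F=\sum_{c\in L_a}v'_{c,b+1}(v'_{c,b+1})^*,\qquad
 F'=\sum_{f\in L_b}v'_{f,a+1}(v'_{f,a+1})^*.
\end{gather*}
By \eqref{eq:comp} and the convention $\rho_n=0$, they satisfy
\begin{equation}\label{eq:sums}
 S+Y+F=\rho_b,\qquad S'+Y+F'=\rho_a.
\end{equation}
By \eqref{eq:induct}, the second bracket in \eqref{eq:e} equals $\dim D_{a,b+1}$, and this remains true for $b=n$ with both read as zero. The rest of the visit depends on the position of the pair.

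\smallskip
\emph{Step 2: the case $a,b\ge1$.}
For $c\in L_a$ and $f\in L_b$, put
\[
 K_{cf}=0,\qquad Q_{cb}=(\ran v'_{c,b+1})^\perp,\qquad Q_{fa}=(\ran v'_{f,a+1})^\perp.
\]
Then \eqref{eq:leaf} holds. Define
\[
 Z=\lambda-\ell_a-\ell_b-S-S'-Y,
\]
which is symmetric in $a,b$. By \eqref{eq:sums}, $Z\ge\lambda-2k-\rho_a-\rho_b>0$. Since $p_{ab}\ge d_{ab}$, we can choose $z_{ab}$ with $z_{ab}z_{ab}^*=Z$. Using \eqref{eq:sums} and then \eqref{eq:cat-perron},
\[
 X_{ab}X_{ab}^*=Z+S'+\ell_a-F=\lambda-\ell_b-\rho_b=1+\beta_b^{-1}.
\]
Also, \eqref{eq:p} and \eqref{eq:leaf} give
\[
 \dim D_{ab}+\dim D_{a,b+1}=e_{ab}-(\ell_a+\ell_b)d_{ab}+\ell_ad_{ab}=e_{ab}-\ell_bd_{ab}.
\]
Comparison with \eqref{eq:e} completes the proof of \eqref{eq:induct}. The same calculations, with the same $z_{ab}$, apply with $a,b$ interchanged.

\smallskip
\emph{Step 3: the case $a\ge1$, $b=0$.}
Here $P_{a0}=0$, $Q_{c0}=0$ and $S'=0$. Abbreviate $v'_c=v'_{c1}$ for $c\in L_a$ and $v'_f=v'_{f,a+1}$ for $f\in L_0$. Since $\ell_0\ge3k$, we can choose disjoint three-element sets $J_c\subset L_0$ for $c\in L_a$. Let $J$ be their union. We claim that the complements in Step 1 can be chosen so that there are orthogonal decompositions
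\begin{equation}\label{eq:split}
 (\ran v'_c)^\perp=\bigoplus_{f\in J_c}K_{cf},\qquad K_{cf}\perp\ran v'_f\qquad(c\in L_a).
\end{equation}
If $a=n$, the $v'_f$ are zero and any decomposition will do. Suppose that $a<n$.

Form a self-adjoint block matrix $g$ indexed by the maps $y$, $v'_c$ $(c\in L_a)$ and $v'_f$ $(f\in J)$. Its blocks between a $v'_c$ and a $v'_f$ are zero, and its other blocks are those of the Gram matrix of these maps. By \eqref{eq:y}, its diagonal blocks are at least $1-m^{-2}$. By \eqref{eq:comp}, every nonzero off-diagonal block has the form $-\beta\,x_1^*x_2$, where $\beta\le1/m$ and $x_1,x_2$ are entries of $X_{a1}$ or of $X_{0,a+1}$. One of these entries is an isometry. The other is an isometry or one of $s_{1,a+1},s_{a+1,1}$. The last two are entries of complements, so have norm at most $\sqrt{1+1/m}\le11/10$. Each row of $g$ has at most $4k$ off-diagonal blocks, and
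\[
 4k\cdot\frac{11}{10m}\le\frac{22}{25}\le1-\frac1{m^2}.
\]
Thus $g\ge0$ by (G3).

The domains of $v'_c$ and $v'_f$ are subspaces of $H_{a1}$ and $H_{a+1,0}$. By \eqref{eq:room} and (G1), $g$ is therefore the Gram matrix of a row with target $H_{a0}$. By (G2), we can compose each of $X'_{a1}$ and $X'_{0,a+1}$ with a unitary so that their entries $y$, $v'_c$ and $v'_f$ $(f\in J)$ become the entries of this row. The two values of $y$ still agree, and now $\ran v'_f\subset(\ran v'_c)^\perp$ for $f\in J$. The space $(\ran v'_c)^\perp$ has dimension at least $d_{a0}-d_{a1}\ge4d_{a+1,0}$. Lemma~\ref{lem:three}, applied to the three isometries $v'_f$ with $f\in J_c$, gives \eqref{eq:split}.

Put $K_{cf}=0$ for $f\notin J_c$. For each $f\in L_0$ at most one $K_{cf}$ is nonzero, so we can set
\[
 Q_{fa}=\Bigl(\ran v'_f\oplus\bigoplus_{c\in L_a}K_{cf}\Bigr)^\perp.
\]
Then \eqref{eq:leaf} holds in $H_{a0}$ for the leaves in $L_a$ and for those in $L_0$. The projections onto all the $K_{cf}$ sum to $\ell_a-F$. Hence, by \eqref{eq:sums} and \eqref{eq:cat-perron},
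\[
 X_{0a}X_{0a}^*=S+\ell_0-F'-(\ell_a-F)=\ell_0+\rho_0-\ell_a-\rho_a=1+\beta_a^{-1}.
\]
Counting dimensions in the same way, and using \eqref{eq:e} with $b=0$,
\begin{align*}
 \dim D_{0a}+\dim D_{0,a+1}
 &=p_{a1}+p_{a+1,1}+\ell_0d_{a0}-\sum_{c\in L_a}(d_{a0}-\dim Q_{c1})\\
 &=\dim D_{a1}+(\ell_0-\ell_a)d_{a0}=e_{a0}-\ell_ad_{a0}.
\end{align*}
Comparison with \eqref{eq:e} for $e_{0a}=e_{a0}$ gives $\dim D_{0a}=d_{0,a-1}+d_{0a}$, as required.

\smallskip
\emph{Step 4: the case $a=b=0$.}
Only \eqref{eq:leaf} remains to be arranged. For $f\in L_0$, put $K_{ff}=(\ran v'_{f1})^\perp$, and put $K_{ff'}=0$ for distinct $f,f'\in L_0$. This completes the connection.

\smallskip
Finally, all the $H_{ab}$ and $K_{\hat a\hat b}$ are nonzero. For $c\in L_a$ with $a\ge1$, Step 2 gives $K_{c\hat n}=H_{an}\ne0$. For $f\in L_0$, equation \eqref{eq:leaf} in $H_{0n}$ shows that $K_{f\hat n}\ne0$ or $K_{fc}\ne0$ for some $c\in L_n$. The connection is thus connected, and Proposition~\ref{prop:cell} applies.
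\end{proof}

\begin{remark}
Without Lemma~\ref{lem:three}, one could satisfy \eqref{eq:split} by placing all of $(\ran v'_c)^\perp$ at a single leaf $f\in L_0$, but only when $\ran v'_f\subset\ran v'_c$. The recursion does not preserve such an inclusion. The hypotheses of the lemma are instead restored at every step, since taking a complement multiplies the off-diagonal Gram blocks by $-\beta$. This is why \eqref{eq:hyp} involves neither $n$ nor the total number of leaves.
\end{remark}

\section{Density of the indices}\label{sec:dense}

We now show that the indices above can be added, and then estimate how they are distributed when $k=1$ and $\ell_0=8$.

\subsection{Sums of graphs}

Let $\E_0$ be the set of numbers $\lambda(G)$, where $G$ has an odd leaf and a connected connection. By Proposition~\ref{prop:cell}, $\E_0\subset\E$.

\begin{proposition}\label{prop:sum}
The set $\E_0$ contains $1$ and is closed under addition.
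\end{proposition}
\begin{proof}
A single edge with its trivial connection gives $1\in\E_0$. Let $G,G'$ have odd leaves and connected connections, and use primes for the data of $G'$. Adding trivial connections, we may assume that all diagonal spaces $H_{aa},K_{ii},H'_{a'a'},K'_{i'i'}$ are nonzero.

Define $G\boxplus G'$ to have even vertices $(a,a')$ and odd vertices of two types, $(i,a')$ and $(a,i')$. Its edges are
\[
 (a,a')\sim(i,a')\quad\text{for }a\sim i,\qquad (a,a')\sim(a,i')\quad\text{for }a'\sim i'.
\]
This graph is connected, and its matrix $T$ is $T\otimes1+1\otimes T'$. It therefore has Perron vector $h\otimes h'$ and squared norm $\lambda(G)+\lambda(G')$. The weights of the odd vertices are $w_ih'_{a'}$ and $h_aw'_{i'}$. Put
\begin{gather*}
 H_{(a,a'),(b,b')}=H_{ab}\otimes H'_{a'b'},\\
 K_{(i,a'),(j,b')}=K_{ij}\otimes H'_{a'b'},\qquad
 K_{(a,i'),(b,j')}=H_{ab}\otimes K'_{i'j'},
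\end{gather*}
with zero spaces between odd vertices of different types. Use the maps $x\otimes1$ and $1\otimes x'$. Each matrix \eqref{eq:U} or \eqref{eq:V} is then one of those of $G$ or $G'$ tensored with an identity, so this is a connection.

The even vertices form one equivalence class, as do the odd vertices of each type. Let $c\sim a$ and $c'\sim a'$ be odd leaves of $G$ and $G'$. Then $(c,a')$ and $(a,c')$ are odd leaves of different types attached to the same vertex $(a,a')$. Adding the connection \eqref{eq:perm} for their transposition gives a connected connection.
\end{proof}

\subsection{Limits of caterpillar norms}\label{sec:lim}

For an infinite binary word $\omega=\omega_1\omega_2\cdots$, let $T_\omega$ be the tridiagonal operator on $\ell^2(\{0,1,2,\ldots\})$ with off-diagonal entries $1$ and diagonal
\[
 9,\quad 2+\omega_1,\quad 2+\omega_2,\quad\ldots.
\]
Put $\lambda(\omega)=\|T_\omega\|$. The matrices $T$ of the caterpillars $C(8,\omega_1,\ldots,\omega_n)$, extended by zero, increase strongly to $T_\omega$. Their norms therefore converge to $\lambda(\omega)$. These caterpillars satisfy \eqref{eq:hyp} with $k=1$, so
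\begin{equation}\label{eq:closure}
 \lambda(\omega)\in\overline{\E_0}\qquad\text{for every }\omega.
\end{equation}
The number $\lambda(\omega)$ is nondecreasing in each letter. For a finite word $u$, define the interval
\[
 I(u)=[\lambda(u0^\infty),\lambda(u1^\infty)].
\]
The subintervals $I(u0)$ and $I(u1)$ contain its left and right endpoints, respectively.

\begin{lemma}\label{lem:int}
For the empty word, $I(\varnothing)=[64/7,55/6]$. For a word $u$ of length $a$,
\[
 |I(u)|\le16^{-a},\qquad |I(u0)|,\ |I(u1)|\ge\frac1{66}|I(u)|.
\]
\end{lemma}
\begin{proof}
We have $\lambda=\lambda(\omega)\ge9$, while the compression of $T_\omega$ to the coordinates $b\ge1$ is at most $5$. By the min-max principle, the spectrum of $T_\omega$ above $5$ consists of the simple eigenvalue $\lambda$. If $h$ is its positive unit eigenvector, then
\begin{equation}\label{eq:gap}
 T_\omega\le\lambda-4+4hh^*.
\end{equation}
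For $\omega=0^\infty$ and $1^\infty$, the vectors $(7^{-b})$ and $(6^{-b})$ are eigenvectors with eigenvalues $64/7$ and $55/6$. This gives $I(\varnothing)$.

Let $\Pi_a$ be the projection onto the coordinates $b>a$, and put $\eps_a=\|\Pi_ah\|^2$. For $b\ge1$,
\[
 \frac{h_{b-1}}{h_b}=\lambda-2-\omega_b-\frac{h_{b+1}}{h_b}.
\]
All these ratios are thus at most $43/6$. Substituting this bound back into the equation shows that they are at most $43/6-6/43$, whose square is less than $99/2$. Hence
\begin{equation}\label{eq:tail}
 \eps_{a+1}\ge\frac2{99}\,\eps_a.
\end{equation}
On the other hand, $(\lambda-\Pi_aT_\omega\Pi_a)\Pi_ah$ is $h_a$ times a basis vector. As $\lambda-\Pi_aT_\omega\Pi_a\ge4$, we get $\eps_a\le h_a^2/16$, and so $\eps_a\le16^{-a-1}$ by induction.

Next we compare $T_\omega$ with $T_\omega\pm\Pi_a$. Computing on the span of $h$ and $\Pi_ah$, the top eigenvalue of $4hh^*\pm\Pi_a$ is $4+t_\pm$, where
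\[
 t_+(t_++3)=4\eps_a,\quad t_+\ge0,\qquad t_-(t_-+5)=-4\eps_a,\quad -1\le t_-\le0.
\]
Using \eqref{eq:gap} for the upper bounds and the test vector $h$ for the lower bounds gives
\begin{equation}\label{eq:pert}
\begin{aligned}
 \lambda+\eps_a&\le\max\operatorname{spec}(T_\omega+\Pi_a)\le\lambda+\tfrac43\eps_a,\\
 \lambda-\eps_a&\le\max\operatorname{spec}(T_\omega-\Pi_a)\le\lambda-\tfrac45\eps_a.
\end{aligned}
\end{equation}
Apply the first line to $\omega=u0^\infty$, at $a$ and at $a+1$. This gives $|I(u)|\le\frac43\eps_a$ and $|I(u0)|\ge\eps_{a+1}$. Apply the second line to $\omega=u1^\infty$, with its own eigenvector. This gives $|I(u)|\le\eps_a$ and $|I(u1)|\ge\frac45\eps_{a+1}$. The assertions follow from \eqref{eq:tail}, since $\frac34\cdot\frac2{99}=\frac1{66}$.
\end{proof}

\subsection{Density in a half-line}

\begin{theorem}\label{thm:dense}
The indices of irreducible Markov cells are dense in $[595,\infty)$.
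\end{theorem}
\begin{proof}
Let $x$ lie in the interval $65\,I(\varnothing)=[4160/7,\,3575/6]$. Starting from empty words, we repeatedly extend words $u_1,\ldots,u_{65}$ while keeping
\[
 x\in I(u_1)+\cdots+I(u_{65}),\qquad \max_t|I(u_t)|\le66\min_t|I(u_t)|.
\]
Suppose that $I(u_1)$ is longest, with length $d$. By Lemma~\ref{lem:int}, any gap between $I(u_10)$ and $I(u_11)$ has length at most $64d/66$. The sum $B$ of the other $64$ intervals is an interval of length at least $64d/66$. Therefore
\[
 I(u_1)+B=(I(u_10)+B)\cup(I(u_11)+B),
\]
and we can replace $u_1$ by $u_10$ or $u_11$ with $x$ still in the sum. All the new lengths lie in $[d/66,d]$, so the process continues.

At least one word becomes arbitrarily long. The shortest interval length then tends to zero by Lemma~\ref{lem:int}, and hence so do all the lengths. Thus $x$ is a limit of sums $\sum_{t=1}^{65}\lambda(u_t0^\infty)$. By Proposition~\ref{prop:sum}, $\overline{\E_0}$ is closed under addition, so \eqref{eq:closure} gives $x\in\overline{\E_0}$.

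The interval $65\,I(\varnothing)$ starts below $595$ and has length $65/42>1$. Since $1\in\E_0$, its translates by nonnegative integers lie in $\overline{\E_0}\subset\overline\E$, and they cover $[595,\infty)$.
\end{proof}

\begin{corollary}\label{cor:small}
The caterpillars $C(8,\omega_1,\ldots,\omega_n)$ with $\omega_a\in\{0,1\}$ carry irreducible Markov cells with indices in $(9,55/6]$. These indices have uncountably many limit points in $[64/7,55/6]$.
\end{corollary}
\begin{proof}
The cells are given by Theorem~\ref{thm:cat}. Their indices exceed $9$ by \eqref{eq:cat-perron} and are at most $\lambda(1^\infty)=55/6$. Let $\Lambda\subset[64/7,55/6]$ be the closure of the set of all $\lambda(\omega)$. It is compact and lies in the closure of the set of these indices. By the proof of Theorem~\ref{thm:dense}, the sum of $65$ copies of $\Lambda$ contains an interval. Hence $\Lambda$ is uncountable, and all but countably many of its points are limit points.
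\end{proof}

\begin{thebibliography}{99}
\bibitem{BisCac} D.~Bisch and J.~C\'aceres,
New hyperfinite subfactors with infinite depth, preprint (2025).
\bibitem{BisNic} D.~Bisch and R.~Nicoar\u a,
Number-theoretic obstructions for commuting square subfactors, arXiv:2611.40225.
\bibitem{CHM} C.~A.~Cabrelli, K.~E.~Hare and U.~M.~Molter,
Sums of Cantor sets, \emph{Ergodic Theory Dynam. Systems} \textbf{17} (1997) 1299--1313.
\bibitem{CFMWZ} P.~G.~Casazza, M.~Fickus, D.~G.~Mixon, Y.~Wang and Z.~Zhou,
Constructing tight fusion frames, \emph{Appl. Comput. Harmon. Anal.} \textbf{30} (2011) 175--187.
\bibitem{GHJ} F.~M.~Goodman, P.~de~la~Harpe and V.~F.~R.~Jones,
\emph{Coxeter Graphs and Towers of Algebras}, MSRI Publications \textbf{14}, Springer (1989).
\bibitem{Jon} V.~F.~R.~Jones,
Index for subfactors, \emph{Invent. Math.} \textbf{72} (1983) 1--25.
\bibitem{JMS} V.~F.~R.~Jones, S.~Morrison and N.~Snyder,
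The classification of subfactors of index at most 5, \emph{Bull. Amer. Math. Soc.} \textbf{51} (2014) 277--327.
\bibitem{JonSun} V.~F.~R.~Jones and V.~S.~Sunder,
\emph{Introduction to Subfactors}, LMS Lecture Note Series \textbf{234}, Cambridge University Press (1997).
\bibitem{KRS} S.~A.~Kruglyak, V.~I.~Rabanovich and Yu.~S.~Samoilenko,
On sums of projections, \emph{Funct. Anal. Appl.} \textbf{36} (2002) 182--195.
\bibitem{Maj} S.~Majid,
Riemannian geometry and quantum gravity on trees, arXiv preprint (November 2026).
\bibitem{NicPop} R.~Nicoar\u a and S.~Popa,
Rigidity phenomena for weighted graphs of commuting-square subfactors, arXiv:2612.02129.
\bibitem{Ocn} A.~Ocneanu,
Quantized groups, string algebras and Galois theory for algebras, in \emph{Operator Algebras and Applications}, Vol.~2, LMS Lecture Note Series \textbf{136}, Cambridge University Press (1988) 119--172.
\bibitem{Pop} S.~Popa,
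$W^*$-representations of subfactors and restrictions on the Jones index, \emph{Enseign. Math.} \textbf{69} (2023) 149--215.
\bibitem{RAL} S.~A.~Rather, S.~Aravinda and A.~Lakshminarayan,
Construction and local equivalence of dual-unitary operators: from dynamical maps to quantum combinatorial designs, arXiv:2205.08842.
\bibitem{Sch} J.~K.~Schou,
\emph{Commuting Squares and Index for Subfactors}, PhD thesis, Odense University (1990), arXiv:1304.5907.
\bibitem{She} J.~B.~Shearer,
On the distribution of the maximum eigenvalue of graphs, \emph{Linear Algebra Appl.} \textbf{114/115} (1989) 17--20.
\bibitem{WanWu} J.~Wan and J.~Wu,
A half-line of indices of irreducible subfactors of the hyperfinite $\mathrm{II}_1$ factor, arXiv:2612.20589.
\bibitem{Wen} H.~Wenzl,
Hecke algebras of type $A_n$ and subfactors, \emph{Invent. Math.} \textbf{92} (1988) 349--383.
\end{thebibliography}
\end{document}
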